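\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Surface-knot diagram with logarithmically many colors]
{$p$-colored surface-knot diagram with logarithmically many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every non-trivial Fox $p$-coloring of every surface-knot is presented by a diagram with $O(\log p)$ colors, where the implied constant is absolute. This order of growth is best possible. For every prime $p\geq5$, we show that the $2$-twist-spun $(2,p)$-torus knot needs more than $\lfloor\log_2p\rfloor+2$ colors, and also more than $1.11\log_2p$ colors. A polylogarithmic upper bound is obtained for knots of every higher dimension.
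\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $p$ be an odd prime. A Fox $p$-coloring \cite{Fox} labels the arcs of a knot diagram by elements of $\Z/p\Z$, so that each over-arc carries the mean of the labels of the two under-arcs. Harary and Kauffman \cite{HK} introduced the least number ${\rm C}_p(K)$ of colors used by a non-constant coloring of any diagram of a knot $K$. With sheets in place of arcs, the same definition applies to a \emph{surface-knot}, by which we mean a closed connected surface, orientable or not, smoothly embedded in $\R^4$.

Nakamura, Nakanishi, and Satoh \cite{NNS} proved the inequality
\begin{equation}\label{eq1}
{\rm C}_p(K)\geq\lfloor\log_2p\rfloor+2,
\end{equation}
and their argument applies to surface-knots as well. For classical knots, equality was verified for $p=5$ \cite{Sat}, $7$ \cite{Osh}, $11$ \cite{NNS2}, $13$ \cite{BL,EK}, $17$ \cite{AEL}, and $19$ \cite{HZ} by removing one color after another. For $p=5,7,11$, the same papers obtain equality for ribbon $2$-knots. Non-ribbon knots behave differently. Satoh \cite{Sat} found a $5$-colorable $2$-knot which needs all five colors, and Oshiro and Satoh \cite{OS} found a $7$-colorable one which needs at least six. To our knowledge, no upper bound of smaller order than $p$ was known for general surface-knots.

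We determine the order of growth for all surface-knots. Moreover, one explicit set of colors serves for all of them.

\begin{theorem}\label{thm11}
There is an absolute constant $c$ with the following property. For any odd prime $p$, any non-trivial $p$-coloring of any surface-knot is presented by a diagram in which every color is represented by an integer within distance $c$ of a number
$$\frac{ip}{2^j}\qquad(i,j\in\Z,\ |i|\leq c,\ j\geq0).$$
\end{theorem}

\begin{corollary}\label{cor12}
There is an absolute constant $c'$ such that every $p$-colorable surface-knot $F$ satisfies
$$\lfloor\log_2p\rfloor+2\leq{\rm C}_p(F)\leq c'\log_2p.$$
\end{corollary}

The second theorem shows that the phenomenon of \cite{Sat,OS} occurs for every prime $p\geq5$, and that the excess over \eqref{eq1} is unbounded. It uses the weight $W(D,C)\in\Z/p\Z$ which Mochizuki's $3$-cocycle assigns to an oriented colored diagram (Section~\ref{sec7}).

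\begin{theorem}\label{thm13}
Let $p\geq5$ be a prime, and $(D,C)$ a $p$-colored diagram of an oriented surface-knot with $W(D,C)\neq0$. Then the following hold.
\begin{itemize}
\item[{\rm (i)}] $\#{\rm Im}(C)\geq4\log_{12}(2p)>1.11\log_2p$.
\item[{\rm (ii)}] $\#{\rm Im}(C)\geq\lfloor\log_2p\rfloor+3$.
\end{itemize}
Both bounds hold for ${\rm C}_p(F)$ when $F$ is the $2$-twist-spun $(2,p)$-torus knot.
\end{theorem}

Our constant $c'$ is large, and we do not determine the best one.

The proof of Theorem~\ref{thm11} does not remove colors one at a time. We read a color as the holonomy of a flat bundle along a vertical ray. We then insert many small unknotted spheres which cancel this holonomy at all but a bounded number of places on each ray, and finally join the spheres to the knot. Changing colors by pulling one sheet over others is the basic move of \cite{Sat,Osh,NNS2}, and our spheres are placed in the staggered brick pattern of dimension theory. Sets made from the numbers $\lfloor p/2^j\rfloor$ are familiar in additive number theory; see \cite[Appendix~B]{HY}. The proof of Theorem~\ref{thm13} refines the determinant estimate behind \eqref{eq1}. For earlier use of cocycle invariants to bound the number of colors, see \cite{Sai}.

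Section~\ref{sec2} sets up the flat bundle and our sets of colors. Theorem~\ref{thm11} is proved in four parts. In Section~\ref{sec3}, we cover $\R^3$ by two open sets over which the coloring lifts to $\Z$. In Section~\ref{sec4}, we glue the lifts to a section of the bundle with few different jumps. We insert the spheres in Section~\ref{sec5} and absorb them into the knot in Section~\ref{sec6}. Section~\ref{sec7} contains the proof of Theorem~\ref{thm13}, and Section~\ref{sec8} gives the bound $O((\log p)^n)$ for $n$-dimensional knots.

\section{Preliminaries}\label{sec2}

We fix an odd prime $p$ and an integer $n\geq2$, and put $a*b=2b-a$. For Theorem~\ref{thm11}, only $n=2$ is needed. We write points of $\R^{n+2}$ as $(x,t)$ with $x\in\R^{n+1}$, call $t$ the \emph{height}, and put $\pi(x,t)=x$.

Every closed smooth $n$-submanifold $L\subset\R^{n+2}$ is taken in general position with respect to $\pi$; see \cite{CS,PR}. Then $\pi|_L$ is finite-to-one. The closure $\Gamma(L)\subset\R^{n+1}$ of its multiple point set is a compact stratified set of dimension at most $n-1$, whose $(n-1)$-dimensional strata consist of transverse double points. A point $q\in L$ is \emph{regular} if $\pi(q)\notin\Gamma(L)$.

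A \emph{$p$-coloring} $C$ assigns elements of $\Z/p\Z$ to the sheets of the diagram, so that the two lower sheets have colors $a$ and $a*b$ wherever the upper sheet has color $b$. It is \emph{non-trivial} if it is not constant. Such a coloring is the same as a homomorphism from $\pi_1(\R^{n+2}\setminus L)$, based far above $L$, to the dihedral group of maps $v\mapsto\pm v+b$ $(b\in\Z/p\Z)$, which sends meridians to reflections. The color $a$ corresponds to $v\mapsto2a-v$. Two colored diagrams \emph{present the same coloring} if an ambient isotopy matches the submanifolds and the homomorphisms.

\begin{definition}\label{def21}
Put $\T=\R/p\Z\supset\Z/p\Z$. The \emph{bundle of the coloring} is the following flat $\T$-bundle $E$ over $\R^{n+2}\setminus L$. We take the product bundle over the set of points with no point of $L$ above them. Across the vertical wall hanging below a sheet of color $a$, we glue by $v\mapsto2a-v$. The coloring relation says that this extends over the rest of $\R^{n+2}\setminus L$. We call the coordinate in the product bundle the \emph{vertical coordinate}.
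\end{definition}

Each fiber of $E$ has $p$ \emph{integer points}. The difference of two points of a fiber is an element of $\T$, well defined up to sign. Near any point of $L$, the monodromy is generated by one reflection, and this fixes exactly one integer point. These fixed points form a parallel section over a punctured tubular neighborhood of $L$, which we call the \emph{center section}. The color at a regular point $q$ is the vertical coordinate of the center section near $q$. In other words, it is obtained by transporting the center section straight up.

A colored submanifold $K$ is \emph{marked} if regular points $q_0$ and $q_1$ of colors $0$ and $1$ are chosen. We denote by $\ell_i$ the upward ray from $q_i$.

\begin{lemma}\label{lem22}
Every non-trivial $p$-coloring is presented by a marked diagram.
\end{lemma}

\begin{proof}
Two distinct reflections generate the dihedral group, and all reflections are conjugate. Hence every reflection is the image of a meridian. Dragging a small disk of $K$ along the tail of this meridian to the top produces a sheet of the corresponding color.
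\end{proof}

\begin{definition}\label{def23}
A \emph{plate} is a smooth $(n+1)$-ball $\Delta$ lying in a horizontal hyperplane and disjoint from the given colored submanifold. Its boundary is its \emph{rim}. Given a parallel integer section $m$ over $\Delta$, we cut $E$ along $\Delta$ and reglue it by the reflection about $m$. This yields a coloring of the union with $\partial\Delta$, whose center section near the rim is $m$.

An \emph{augmentation} of a marked $K$ is a colored submanifold obtained in this way from finitely many mutually disjoint plates which miss $K\cup\ell_0\cup\ell_1$. We take the rims in general position, so that $q_0$ and $q_1$ remain regular.
\end{definition}

\begin{definition}\label{def24}
For a finite set $J$ of non-negative integers and $c\geq1$, put
$$B(J,c)=\Bigl\{d+\sum_{j\in J}\frac{c_jp}{2^j}\ \Big|\ c_j\in\Z,\ |c_j|\leq c,\ d\in\R,\ |d|\leq c\Bigr\}.$$
Let $P(r,c)$ be the set of integers which lie in $B(J,c)$ for some $J$ with $\#J\leq r$. We use the same symbols for the images of these sets in $\T$.
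\end{definition}

\begin{lemma}\label{lem25}
\begin{itemize}
\item[{\rm (i)}] For fixed $r$ and $c$, we have $\#P(r,c)=O((\log p)^r)$.
\item[{\rm (ii)}] If $b\in P(r,c)$ and $b'=\lfloor b/2\rfloor$, then $b'\in P(r,c)$ and $2b-b'\in P(r,3c)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A term with $2^j>cp$ has absolute value less than $1$. Hence every element is within $c+r$ of a sum of $r$ terms $c_jp/2^j$ with $j\leq\log_2(cp)$.

(ii) We have $b'=(b-\epsilon)/2$ and $2b-b'=(3b+\epsilon)/2$ with $\epsilon\in\{0,1\}$. Replace $J$ by $J+1$.
\end{proof}

The \emph{palette graph} of $S\subset\Z/p\Z$ has vertex set $S$, and $a,b\in S$ are adjacent when $(a+b)/2\in S$.

\begin{theorem}[\cite{NNS}; see also {\cite[Theorem~2.4]{NNS2}}]\label{thm26}
A set $S$ with $\#S>1$ and with connected palette graph has at least $\lfloor\log_2p\rfloor+2$ elements. \hfill$\Box$
\end{theorem}

\section{Proof of Theorem~\ref{thm11}--Part I}\label{sec3}

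Let $L$ be an augmentation of a marked submanifold, and $O\subset\R^{n+1}$ an open set. A \emph{lift over $O$} is a coloring by integers of the part of the diagram in $O$, which reduces to the given coloring modulo $p$, and which takes the value $i$ at $q_i$ if $\pi(q_i)\in O$ $(i=0,1)$.

\begin{lemma}\label{lem31}
Every marked $p$-colored surface-knot $F$ has an augmentation with lifts over two open sets $O_0$ and $O_1$ which cover $\R^3$.
\end{lemma}

\begin{proof}
We regard $\Gamma=\Gamma(F)$ as a finite graph. Its vertices are the triple points, the branch points, and enough further points to make each edge an arc with distinct ends.

On each edge we choose a small ball, in which the diagram consists of an upper and a lower disk meeting like two coordinate planes. These balls are mutually disjoint, and miss the vertices and $\pi(q_0),\pi(q_1)$. We take them so small that a horizontal hyperplane separates the two disks in $\R^4$.

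Over each ball we add two plates, with any parallel integer sections. The \emph{outer} plate lies above both disks and projects to a smaller concentric ball. The \emph{inner} plate lies between the two disks and projects to a still smaller concentric ball. In the diagram, the outer sphere passes over both disks. The inner sphere passes over the lower disk, and the upper disk divides it into two hemispheres. Colors outside the outer spheres do not change.

\underline{The lift over $O_0=\R^3\setminus\Gamma$.}
Outside the outer spheres, we use the representatives in $\{0,1,\dots,p-1\}$. We lift the colors of each outer sphere and of one hemisphere of each inner sphere arbitrarily. The coloring relation then determines, in turn, the value on the upper disk inside the outer sphere, the value on the other hemisphere, and the values on each half of the lower disk, going from the outside inward. Each of these values is determined by just one relation. The only relations not imposed are those along $\Gamma$, so we have a lift over $O_0$.

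\underline{The lift over a neighborhood $O_1$ of $\Gamma$.}
Let $O_1$ be a union of small balls about the vertices and thin tubes about the edges. We take it to miss $\pi(q_0),\pi(q_1)$ and to meet each added sphere in two disks.

Over each vertex ball there is a lift with even values. Indeed, since $p$ is odd, we can lift the color of one piece of each local sheet to an even integer, and compute the other pieces by the operation $*$. At a branch point the coloring is constant.

Now consider an edge. Along its tube, a lift is described by a pair $(a,b)$, where $b$ is the value on the upper sheet and $a$ is the value on the lower sheet on a fixed side of it. The edge enters the outer sphere, enters the inner sphere, leaves the inner sphere, and leaves the outer sphere. The four disks it crosses are disjoint in $O_1$, so their colors can be lifted independently. Let $u,m,m',u'$ be the lifts in this order, where $m$ and $m'$ are taken on the fixed side. The only conditions are that they reduce to the given colors; in particular, $u\equiv u'$ and $m\equiv m'\pmod p$. After the four crossings, the pair $(a,b)$ has become
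$$\bigl(a+2(u'-u)-2(m'-m),\ b+2(u'-u)\bigr).$$
This can be made any element of $(a,b)+(2p\Z)^2$. The pairs given by the two vertex balls are even and congruent modulo $p$, hence congruent modulo $2p$. Therefore the lifts at the vertices extend over all the tubes.
\end{proof}

\section{Proof of Theorem~\ref{thm11}--Part II}\label{sec4}

In Sections~\ref{sec4}--\ref{sec6}, the dimension $n\geq2$ is arbitrary. Let $L$ be an augmentation of a marked $K$, and put $L^+=L\cup\ell_0\cup\ell_1$. We extend the center section to a neighborhood of the rays by parallel transport.

Choose a cube $X\subset\R^{n+1}$ and $T>0$ with $L\subset{\rm int}X\times(-T,T)$. Choose a continuous function $\chi:\R^{n+1}\to[0,1]$, supported in ${\rm int}X$, which equals $i$ near $\pi(q_i)$ for $i=0,1$.

\begin{definition}\label{def41}
Let $O\subset\R^{n+1}$ be open. A section $\sigma$ of $E$ over $\pi^{-1}(O)\setminus L$, not necessarily continuous, is \emph{admissible over $O$} if
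\begin{itemize}
\item[(i)] it equals the center section on a neighborhood of $L^+\cap\pi^{-1}(O)$, and
\item[(ii)] its vertical coordinate at $(x,t)$ is $\chi(x)$ whenever $t\geq T$ or $x\notin{\rm int}X$.
\end{itemize}
The \emph{increment} of $\sigma$ along a path from $z'$ to $z''$ in the complement of $L$ is the difference between $\sigma(z'')$ and the parallel transport of $\sigma(z')$.

We say that $\sigma$ has \emph{type $(r,c)$} if, for each $x\in O$, there is a set $J$ with $\#J\leq r$ such that every point of the line $\pi^{-1}(x)$ has a neighborhood in which all increments lie in $B(J,c)$.
\end{definition}

It is essential that one set $J$ serves for the whole line. Note that a continuous admissible section has type $(0,1)$.

\begin{lemma}\label{lem42}
If the coloring has a lift over $O$, then there is a continuous admissible section over $O$.
\end{lemma}

\begin{proof}
As in Definition~\ref{def21}, the lift defines a flat bundle over $\pi^{-1}(O)\setminus L$ whose fiber is the affine line $\R$. Its reduction modulo $p$ is $E$, and its center section reduces to that of $E$. Conditions (i) and (ii) of Definition~\ref{def41} make sense in this bundle. They are compatible along the rays, because the lift takes the value $i$ at $q_i$. A partition of unity gives a continuous section satisfying both, and we reduce it modulo $p$.
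\end{proof}

\begin{lemma}\label{lem43}
Let $\sigma$ be an admissible section of type $(r,c)$ over $O$, and $s$ a continuous admissible section over $O'$. Then there is an admissible section of type $(r+1,c')$ over $O\cup O'$, where $c'=(r+2)(c+1)+2$.
\end{lemma}

\begin{proof}
Put $k=\lfloor\log_2p\rfloor$, so that $1<p/2^k<2$. Choose a continuous function $f:O\cup O'\to[0,k+1]$ which is $0$ near $O'\setminus O$ and $k+1$ near $O\setminus O'$. Put $j(x)=\lfloor f(x)\rfloor$.

The translations of a fiber form a circle group. For a translation $\theta$, let $[\theta]_j$ be a nearest point to $\theta$ in the subgroup of order $2^j$, with ties broken arbitrarily. Over the point $x$, we define
$$\sigma'=\begin{cases}
s&(j(x)=0),\\
s+[\sigma-s]_{j(x)}&(0<j(x)\leq k),\\
\sigma&(j(x)=k+1).
\end{cases}$$
Since $[\theta]_0=0$, the middle formula also holds for $j(x)=0$ over $O\cap O'$. Where $\sigma$ and $s$ agree, $\sigma'$ agrees with them. Hence $\sigma'$ is admissible.

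We check the type at a point $x$. If $x\notin O\cap O'$, then $\sigma'$ is $\sigma$ or $s$ near the line $\pi^{-1}(x)$. So assume $x\in O\cap O'$, let $J$ be the set given by $\sigma$, and put $h=j(x)$. Near $x$, the function $j$ takes only the values $h-1$ and $h$. If $h=k+1$, then $\sigma'$ is within distance $1$ of $\sigma$ near the line, and its increments lie in $B(J,c+2)$.

Assume $h\leq k$, and put $\omega=p/2^h>1$. Take a path in a sufficiently small neighborhood of a point of the line, and trivialize $E$ along it by parallel transport. Let $\theta'$ and $\theta''$ be the values of $\sigma-s$ at its ends, and $j',j''\in\{h-1,h\}$ the values of $j$. Then $\theta''-\theta'\in B(J,c+1)$. Write
$$\theta''-\theta'=\beta+\beta',$$
where $\beta$ is the sum of the terms $c_jp/2^j$ with $j\leq h$. Then $\beta$ is a multiple of $\omega$, and $|\beta'|\leq(r+1)(c+1)\omega$. Each rounding moves a point by at most $\omega$. Therefore
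$$[\theta'']_{j''}-[\theta']_{j'}-\beta$$
is represented by a multiple of $\omega$ of absolute value at most $((r+1)(c+1)+2)\omega$. Adding the increment of $s$, which has absolute value at most $1$, we see that the increment of $\sigma'$ lies in $B(J\cup\{h\},c')$.
\end{proof}

Induction on $r$ gives the following.

\begin{corollary}\label{cor44}
Suppose that $\R^{n+1}$ is covered by $r+1$ open sets, each having a continuous admissible section. Then there is an admissible section of type $(r,c)$ over $\R^{n+1}$, where $c$ depends only on $r$. \hfill$\Box$
\end{corollary}

\section{Proof of Theorem~\ref{thm11}--Part III}\label{sec5}

\begin{lemma}\label{lem51}
Suppose that an augmentation $L$ of $K$ has an admissible section $\sigma$ of type $(r,c)$ over $\R^{n+1}$. Then $K$ has an augmentation $L'$ in which every color $a$ satisfies $2a\in P(r,c')$, where $c'=(4n+5)(c+1)+2$.
\end{lemma}

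\begin{proof}
By compactness, there is $\delta\in(0,1)$ with the following properties.
\begin{itemize}
\item[(a)] The section $\sigma$ is the center section on the $\delta$-neighborhood of $L^+\cap\{t\leq T+1\}$.
\item[(b)] For each $x$ within distance $1$ of $X$, there is a set $J_x$ with $\#J_x\leq r$ such that all increments inside any ball of radius $\delta$ centered on $\{x\}\times[-T-1,T+1]$ lie in $B(J_x,c)$.
\end{itemize}
To obtain (b), first choose a radius which works for one segment. Half of this radius works, with the same set $J$, for all nearby segments. Then take a finite subcover.

\underline{Bricks.}
Choose $\varepsilon>0$ with $\varepsilon\sqrt{n+2}<\delta/2$. Consider the heights $T+\varepsilon,T,T-\varepsilon,\dots$, down to the first one below $-T$. We may assume that none of them is the height of a plate of $L$. They bound finitely many slabs. We divide the $i$th slab into closed cubes of side $\varepsilon$, called \emph{bricks}, by the vertical hyperplanes
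$$x_l\in\eta_i+\varepsilon\Z\qquad(l=1,\dots,n+1).$$
The numbers $\eta_i$ are chosen to be mutually distinct modulo $\varepsilon$. Choose $\eta>0$ such that any two distinct parallel hyperplanes in these grids are more than $2\eta$ apart.

For each brick $Q$, choose a point $z_Q\in Q\setminus L$ and an integer point nearest to $\sigma(z_Q)$. This extends to a parallel section $\sigma_Q$ over $Q\setminus L$. Indeed, either the convex set $Q$ misses $L$, or $\sigma$ is itself parallel and integral on $Q\setminus L$ by (a).

A \emph{tile} is an $(n+1)$-dimensional intersection $Q\cap Q'$ of bricks in consecutive slabs. Its \emph{jump} is the difference $\sigma_Q-\sigma_{Q'}$. By (a), the jump vanishes if $Q$ or $Q'$ meets $L^+$. It also vanishes if both bricks miss $X\times\R$. Thus only finitely many tiles have non-zero jump. If a tile lies over a point $x$ as in (b), then its jump is within $1$ of the increment along a path from $z_{Q'}$ to $z_Q$ in $Q\cup Q'$. Hence
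\begin{equation}\label{eq2}
\text{the jump of every tile over $x$ lies in $B(J_x,c+1)$.}
\end{equation}

\underline{Plates.}
In the interior of each tile with non-zero jump, choose a plate containing all points of the tile at distance at least $\eta$ from its boundary. We take the rims in general position. Along this plate we reglue $E$ by the reflection about the midpoint of $\sigma_Q$ and $\sigma_{Q'}$, taken among the integer points. This reflection exchanges $\sigma_Q$ and $\sigma_{Q'}$. The new plates are disjoint from each other, from $L^+$, and from the plates of $L$. Thus we obtain an augmentation $L'$ of $K$.

A point $x$ is within $\eta$ of at most one grid hyperplane in each of the $n+1$ directions. Each such hyperplane belongs to one slab, and so affects the tiles at only two heights. Consequently, a vertical line which lies in no grid hyperplane passes through at most $2n+2$ tiles that have a plate without passing through that plate.

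\underline{Colors.}
Let $q$ be a regular point of $L'$ with color $a$. Choose a generic point $z=(x,t)$ very close to $q$. If $q$ is on a new rim, choose $z$ just above the plate. Transport the center section at $z$ straight up, and record its difference from $\sigma_Q$, where $Q$ is the brick currently being traversed. We call this difference the \emph{offset}.

The initial offset is $0$ if $q\in L$. If $q$ is on a new rim, twice the initial offset is, up to sign, the jump of a tile over $x$. The offset is constant inside a brick, and does not change at a tile with zero jump. At a new plate it changes only in sign. At each remaining tile it changes by the jump, and there are at most $2n+2$ of these.

In the top slab, $\sigma_Q$ has vertical coordinate $0$ or $1$, while the transported point has vertical coordinate $a$. By \eqref{eq2}, $2a$ is therefore the sum of an element of $\{0,2\}$ and at most $4n+5$ elements of $B(J_x,c+1)$. Hence $2a\in P(r,c')$.
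\end{proof}

\section{Proof of Theorem~\ref{thm11}--Part IV}\label{sec6}

It remains to dispose of the rims. A \emph{finger} is the thin tube obtained by pushing a small disk of $K$ along an arc in the complement. Making a finger is an ambient isotopy. Since $n+1\geq3$, generic arcs in $\R^{n+1}$ miss each other and the crossing set.

\begin{lemma}\label{lem61}
Let $r\geq1$. Suppose that $K$ has an augmentation $L$ in which every color $a$ satisfies $2a\in P(r,c)$. Then the coloring of $K$ is presented by a diagram of $K$ in which every color $a$ satisfies $2a\in P(r,6c)$.
\end{lemma}

\begin{proof}
For each plate $\Delta$, choose a regular point $q_\Delta$ on its rim, and let $a_\Delta$ be its color. Choose a small open ball $W_\Delta$ in the complement of the diagram, with $\pi(q_\Delta)$ on its boundary, on the outside of $\pi(\Delta)$. We take these balls mutually disjoint.

\underline{Step 1.}
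For each $\Delta$, we pull two fingers from points near $q_0$ and $q_1$. They rise close to $\ell_0$ and $\ell_1$ until they are higher than $L$, and then travel to $W_\Delta$, passing over every sheet on the way. They meet no plate, and we choose their projections mutually disjoint. Their colors are $0$ and $1$. On a sheet of color $b$, they create small disks of color $b*0=-b$ or $b*1=2-b$. Twice such a color lies in $P(r,c+4)\subset P(r,6c)$.

\underline{Step 2.}
We produce a finger of color $a_\Delta$, working over $W_\Delta$ and above all the plates. Suppose that fingers of colors $a_1$ and $a_2$ are present. Push a new finger from the first into the second, passing under it, and then out again, passing over it. The new finger ends with color $a_1*a_2$. The only other color created is $a_2*(a_1*a_2)$.

We claim that, starting from fingers of colors $0$ and $u$, we can produce a finger of color $ub$ for any integer $b\in P(r,c)$, creating only colors in $uP(r,3c)$. For $b=-1$, use $u*0=-u$, which also creates $-2u$. For $|b|\geq2$, write $b=2b'+\epsilon$ with $\epsilon\in\{0,1\}$. By Lemma~\ref{lem25}(ii) and induction on $|b|$, we may assume that a finger of color $ub'$ is present. Then
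$$(-\epsilon u)*(ub')=ub,\qquad (ub')*(ub)=u(2b-b'),$$
and the claim follows from the same lemma.

We apply the claim first with $u=1$ and $b=(p+1)/2\in P(r,c)$. This gives a finger of color $2^{-1}\in\Z/p\Z$. We apply it again with $u=2^{-1}$ and with $b\in P(r,c)$ representing $2a_\Delta$. This gives a finger of color $a_\Delta$. Twice every color created lies in $P(r,6c)$.

\underline{Step 3.}
Join this finger to $\partial\Delta$ at $q_\Delta$ by a thin $1$-handle. We let the handle descend monotonically to the height of $\Delta$, with its projection running in $W_\Delta$ and meeting the diagram only at its ends. Surgery along the handle connects two sheets of the same color and creates no crossing. Doing this for all plates, we obtain a colored submanifold $K'$ with the required colors.

The handle attached to $\Delta$ can meet another plate only if that plate is strictly higher than $\Delta$. Hence a lowest plate is met by no handle except its own. Together with that handle it forms an $(n+1)$-ball, across which we can shrink the rim and the tube back into the finger. We repeat this from the lowest plate to the highest, and then retract the fingers. This is an isotopy from $K'$ to $K$.

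The group $\pi_1(\R^{n+2}\setminus K)$ is generated by loops which avoid the plates, the fingers, and the handles. The monodromy of these loops has never changed. Hence $K'$ presents the original coloring.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm11}}]
Let $C$ be a non-trivial $p$-coloring of a surface-knot $F$. By Lemma~\ref{lem22}, we present the coloring $2^{-1}C$ by a marked diagram. Lemmas~\ref{lem31} and \ref{lem42} and Corollary~\ref{cor44} give an augmentation with an admissible section of type $(1,c_1)$, where $c_1$ is an absolute constant. By Lemmas~\ref{lem51} and \ref{lem61}, the coloring $2^{-1}C$ is presented by a diagram of $F$ in which twice every color lies in $P(1,c)$, with $c$ absolute. Multiplying all colors by $2$, we obtain the required presentation of $C$.
\end{proof}

\begin{proof}[Proof of {\rm Corollary~\ref{cor12}}]
The upper bound follows from Theorem~\ref{thm11} and Lemma~\ref{lem25}(i). A generic path on $F$ between two sheets gives a path in the palette graph of the set of colors. Hence this graph is connected, and Theorem~\ref{thm26} gives the lower bound.
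\end{proof}

\section{Proof of Theorem~\ref{thm13}}\label{sec7}

In this section, $p\geq5$ and $(D,C)$ is a $p$-colored diagram of an oriented surface-knot. We recall the following from \cite{CJKLS}. Each triple point has a sign and a color $(x,y,z)$, where $x$, $y$, and $z$ are the colors of specified pieces of the bottom, middle, and top sheets. For a function $\theta$ of three colors, let $\langle\theta\rangle$ be the signed sum of its values over all triple points. If $g(x,x)=0$ for all $x$, then $\langle\delta g\rangle=0$, where
$$\delta g(x,y,z)=g(x,z)-g(x*y,z)-g(x,y)+g(x*z,y*z).$$

For a map $\lambda:\Z/p\Z\to\Z/p^2\Z$ with $\lambda(a)\equiv a\pmod p$, put
$$\kappa_\lambda(y,z)=\frac{\lambda(y)+\lambda(y*z)-2\lambda(z)}{p}\in\Z/p\Z,\qquad
\theta_\lambda(x,y,z)=(x-y)\kappa_\lambda(y,z).$$
The choice $\lambda(a)=a^p$ gives Mochizuki's cocycle \cite{Moc}, and $W(D,C)$ is defined to be $\langle\theta_\lambda\rangle$. Replacing $\lambda$ by $\lambda+pf$ subtracts from $\theta_\lambda$ the coboundary of $(x-y)f(y)$. Hence any $\lambda$ gives the same $W(D,C)$. The multi-set of the values $W(D,C)$ over all colorings $C$ is an invariant of the surface-knot \cite{CJKLS}.

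\begin{theorem}[\cite{AS}; see {\cite[Section~2]{CSS}}]\label{thm71}
For the $2$-twist-spun $(2,p)$-torus knot, this multi-set consists of $p$ copies of $-2i^2$ for each $i=0,1,\dots,p-1$. \hfill$\Box$
\end{theorem}

The $p$ trivial colorings account for all the zeros. Thus every non-trivial coloring of every diagram of this $2$-knot has $W(D,C)\neq0$. So it suffices to prove (i) and (ii) of Theorem~\ref{thm13}.

Call a triple point \emph{non-degenerate} if $x\neq y$ and $y\neq z$. For such a point, write $x'=x*y$ and $\bar a=a*z$. In the free abelian group with basis $\{[a]\mid a\in\Z/p\Z\}$, consider the elements
\begin{equation}\label{eq3}
[x]-[y],\quad[y]-[x'],\quad[\bar y]-[\bar x],\quad[\bar x']-[\bar y].
\end{equation}
Each has the form $[a+d]-[a]$ with the same $d=x-y\neq0$. We regard them as directed edges, and call the graph they form the \emph{block} of the triple point. Since $y\neq\bar y$ and $p\geq5$, a block is a path with three edges, a path with four edges, or two disjoint paths with two edges each.

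A \emph{relation} is a difference of two edges in one block. Let $S'\subset{\rm Im}(C)$ be the set of vertices of all blocks. Put $N=\#S'$, and let $k$ be the dimension of the span of all relations in $\Q^{S'}$. Each relation has coefficient sum zero, so $k\leq N-1$ if $S'\neq\emptyset$.

\begin{lemma}\label{lem72}
Suppose that $W(D,C)\neq0$. If $v_1,\dots,v_k$ are linearly independent relations, then $p$ divides every coordinate of $v_1\wedge\dots\wedge v_k$.
\end{lemma}

\begin{proof}
Suppose that some $k\times k$ minor of $(v_1,\dots,v_k)$ is prime to $p$. Then every relation is a combination of the $v_i$ with denominators prime to $p$. The assignment $[a]\mapsto a$ annihilates the $v_i$ modulo $p$. By the invertibility of the minor, it lifts to an assignment $[a]\mapsto\lambda(a)$ which annihilates them modulo $p^2$. We extend $\lambda$ to a lift on all of $\Z/p\Z$.

At each non-degenerate triple point, $\lambda$ takes the same value on the four elements \eqref{eq3}. It follows that
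$$\kappa_\lambda(x,y)=\kappa_\lambda(\bar x,\bar y)=0,\qquad
\kappa_\lambda(x,z)=\kappa_\lambda(x',z)=\kappa_\lambda(y,z).$$
For $g(x,y)=(x-y)\kappa_\lambda(x,y)$, we obtain
$$\delta g(x,y,z)=(x-x')\kappa_\lambda(y,z)=2\theta_\lambda(x,y,z).$$
At a degenerate triple point both sides vanish. Hence $2W(D,C)=\langle\delta g\rangle=0$, a contradiction.
\end{proof}

Order the blocks in any way. Let $\rho_i$ be the increase in the dimension of the span of the relations when the $i$th block is added. Let $\nu_i$ be the number of its vertices which belong to no earlier block. Then $\sum\rho_i=k$ and $\sum\nu_i=N$.

\begin{lemma}\label{lem73}
Suppose that $W(D,C)\neq0$. Then $p\leq2^k\prod_i\gamma_i$, where
$$\gamma_i=\begin{cases}
1/2&(\rho_i=3),\\
3/4&(\rho_i\leq2,\ \nu_i\geq1),\\
1&(\text{otherwise}).
\end{cases}$$
Moreover, $\nu_i\geq5$ implies $\rho_i=3$.
\end{lemma}

\begin{proof}
Call an element $[a]-[b]$ a \emph{root}. Every minor of the incidence matrix of a directed graph is $0$ or $\pm1$. Hence so is every coordinate of a wedge product of roots. The \emph{mass} of a rational combination of such products is the sum of the absolute values of its coefficients.

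Let $V$ be the span of the relations of the first $i-1$ blocks, and write $\rho=\rho_i$. We shall choose $\rho$ relations of the $i$th block, independent modulo $V$, whose wedge product is congruent modulo $V$ to a combination of mass at most $2^\rho\gamma_i$. Taking the wedge product over all $i$ then gives a non-zero element $v_1\wedge\dots\wedge v_k$ whose coordinates are at most $2^k\prod\gamma_i$ in absolute value. The inequality follows from Lemma~\ref{lem72}.

Modulo $V$, the edges of the block span an affine space of dimension $\rho\leq3$. For affinely independent edges $e_0,\dots,e_\rho$, the product $(e_1-e_0)\wedge\dots\wedge(e_\rho-e_0)$ is an alternating sum of $\rho+1$ products of edges. So it has mass $\rho+1$. This suffices if $\rho\geq2$ or $\nu_i=0$.

In the remaining case, there is a new vertex $s$. The coefficient of $[s]$ vanishes on $V$ and is not constant on the edges of the block. Hence $\rho=1$, and this coefficient is an affine coordinate on the line spanned by the edges modulo $V$.

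If $s$ is an interior vertex of a path, there are edges $e_+,e_-,e_0$ with coefficients $1,-1,0$. Then $e_+-e_0\equiv\frac12(e_+-e_-)$, which has mass $1$. If $s$ is an end vertex, lying on the edge $e$, then all the other edges are congruent modulo $V$. Two of them, say $e'$ and $e''$, are consecutive, so that $e'+e''$ is a root. Then
$$e-e'\equiv e-\tfrac12(e'+e''),$$
which has mass $3/2=2\gamma_i$. This proves the inequality.

Finally, suppose $\nu_i\geq5$. Then the block has four edges and at most one old vertex. A combination of its edges which lies in $V$ is supported on the old vertex and has coefficient sum zero, so it vanishes. The edges of a forest are linearly independent. Hence $\rho_i=3$.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm13}(i)}]
Since $W(D,C)\neq0$, there is at least one block. We have $\nu_i\leq6$ and $1/2<(3/4)^{3/2}$, so $\gamma_i\leq(3/4)^{\nu_i/4}$ in every case. Therefore
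$$2p\leq2^N(3/4)^{N/4}=12^{N/4}.$$
This gives $\#{\rm Im}(C)\geq N\geq4\log_{12}(2p)$, and $4/\log_212>1.11$.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm13}(ii)}]
Put $S={\rm Im}(C)$, and suppose that $\#S\leq\lfloor\log_2p\rfloor+2$, so that $p>2^{\#S-2}$. Lemma~\ref{lem73} then forces $S'=S$ and $k=N-1$, and also $\prod\gamma_i>1/2$ for every ordering of the blocks.

A block with four edges would have $\gamma_1=1/2$ when placed first. Hence every block is a four-term arithmetic progression. After an affine change of colors, any given block is $\{\pm1,\pm3\}$ and the top color of its triple point is $0$. Thus $N\geq5$.

Since $(3/4)^3<1/2$, at most two blocks bring new vertices in any ordering. So any two blocks with different vertex sets cover $S$, and
$$2^{N-2}<p\leq\tfrac9{16}\,2^{N-1}.$$
There is no such prime for $N=5$. Hence $N\geq6$, $k\geq5$, and $p>16$. For such $p$, a four-term progression determines its edges up to direction, so blocks with the same vertex set contribute rank $2$ in total. Thus there are at least three different vertex sets. Their complements in $S$ are mutually disjoint, so $3(N-4)\leq N$. We conclude that $N=6$ and $p=17$.

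We may now write $S=\{0,\pm1,\pm3,w\}$, where $\{\pm1,\pm3\}$ is a block. Two other blocks both contain $0$ and $w$, and they divide $\{\pm1,\pm3\}$ into two pairs. Any three terms of a four-term progression satisfy $a+b=2c$ or $a+2b=3c$ in some order. For distinct integers in $[-3,3]$, one of which is $0$, these equations hold modulo $17$ only if they hold in $\Z$. This leaves two divisions. The pairs $\{\pm1\}$ and $\{\pm3\}$ require $w=\pm2$ and $w=\pm6$, respectively. The pairs $\{1,3\}$ and $\{-1,-3\}$ require $w=2$ and $w=-2$, respectively. Both are impossible.
\end{proof}

\section{$p$-colorable knots in higher dimensions}\label{sec8}

In the proof of Theorem~\ref{thm11}, the dimension was used only in Section~\ref{sec3}. Without that step, we still obtain a polylogarithmic bound. The number ${\rm C}_p(K)$ is defined as before.

\begin{theorem}\label{thm81}
For each $n\geq3$, there is a constant $c_n$ with the following property. For any odd prime $p$, any non-trivial $p$-coloring of a closed smooth $n$-submanifold $K\subset\R^{n+2}$ is presented by a diagram with all colors in $P(n,c_n)$. In particular, ${\rm C}_p(K)=O((\log p)^n)$, where the implied constant depends only on $n$.
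\end{theorem}

\begin{proof}
We present $2^{-1}C$ by a marked diagram, and take $L=K$ in Section~\ref{sec4}. Over $O_0=\R^{n+1}\setminus\Gamma(K)$ there is no coloring relation to satisfy. So the representatives $0,1,\dots,p-1$ give a lift, and Lemma~\ref{lem42} applies.

Let $x\in\Gamma(K)$. The line $\pi^{-1}(x)$ meets $K$ in finitely many points. Hence there are an open ball $W\subset{\rm int}X$ about $x$, missing $\pi(q_0)$ and $\pi(q_1)$, and disjoint closed intervals $I_1,\dots,I_m\subset(-T,T)$ with the following property: The boxes $W\times I_i$ lie in a tubular neighborhood of $K$, and their interiors contain $K\cap\pi^{-1}(W)$.

We use the center section on these boxes and the function $\chi$ for $t\geq T$. Each gap between them is a product of $W$ with an interval and misses $K$, so $E$ is trivial there. Since $W$ is contractible and $\T$ is connected, we can interpolate continuously across each gap. Below the lowest box we extend by parallel transport. This gives a continuous admissible section over $W$.

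Triangulate $\Gamma(K)$ finely. In the second barycentric subdivision, consider the closed stars of the barycenters of the original simplices. They cover $\Gamma(K)$, and the stars belonging to simplices of the same dimension are mutually disjoint. Thickening them slightly, we cover $\Gamma(K)$ by $n$ open sets $O_1,\dots,O_n$, each a disjoint union of open sets contained in balls $W$ as above. Thus each of $O_0,\dots,O_n$ has a continuous admissible section.

We apply Corollary~\ref{cor44} with $r=n$, then Lemmas~\ref{lem51} and \ref{lem61}, and multiply all colors by $2$. The last assertion follows from Lemma~\ref{lem25}(i).
\end{proof}

We do not know whether the bound $O(\log p)$ holds for every fixed $n\geq3$.

\end{document}
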